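\documentclass[reqno,centertags]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\obs}{\medskip\noindent\textbf{Observation:} }

\begin{document}

\title[How much answers depend on questions]{How Much Answers Depend on Questions\\
\emph{- contextuality halves the odds -}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caponigro and Lynn argued that the answers given by a quantum system are always
affected by the observer's questions. We determine the size of this effect in
large dimension. Let two random complete measurements on $\C^d$ share $k$ of
their $d$ outcomes, where $1\le k\le d-2$. If reality were independent of the
question, the odds that the two give the same answer would be $k/(d-k)$. We
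prove that the best odds in any measurable hidden-variable model are
$(\frac12+o(1))\,k/(d-k)$, uniformly in $k$. A model reproducing the Born rule
attains the factor $\frac12$. The argument has three parts: (i) it before bit,
what cannot be fixed before the question is complete; (ii) it without bit, the
optimal model; (iii) it from bit, the proof that no model does better.
\end{abstract}

\maketitle

\section{Assumptions}

Our hypotheses are the following.
\begin{enumerate}
\item A \textbf{question} is an unordered set $B$ of $d$ mutually orthogonal
rays in $\C^d$. Its possible \textbf{answers} are these rays.
\item A state of reality $\lambda$ fixes an answer $v_\lambda(B)\in B$ to each
question. Any randomness of the apparatus is included in $\lambda$. The answer
may depend on the whole of $B$.
\item The map $(\lambda,B)\mapsto v_\lambda(B)$ is measurable, and the
distribution of $\lambda$ does not depend on the question.
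\end{enumerate}
We call a Borel map $v$ with $v(B)\in B$ a \emph{rule}.

Let $e_1,\dots,e_d$ be the rays spanned by the columns of a Haar-random
unitary, and let $B=\{e_1,\dots,e_d\}$. To \emph{resample} some of these rays
means to replace them by a fresh Haar-random basis of their span. For
$1\le k\le d-2$, let $B'$ be obtained by resampling $e_{k+1},\dots,e_d$, and put
\[
Q_k(v)=\PP\bigl(v(B)=v(B')\bigr),\qquad Q^*_{k,d}=\sup_v Q_k(v).
\]
Averaging over $\lambda$ shows that $Q^*_{k,d}$ bounds the probability of an
unchanged answer in every model and for every preparation.

The answer to $B$ is a shared ray with probability $k/d$. If being the answer
were a property of the ray alone, we would have $Q_k=k/d$, which corresponds to
odds $k/(d-k)$. We prove that \textbf{half of these odds is the best possible}.

\begin{theorem}
For all $1\le k\le d-2$ we have $Q^*_{k,d}\ge k/(2d-k)$. This lower bound is
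achieved by a model that reproduces the Born rule for all states and questions.
As $d\to\infty$, uniformly in $1\le k\le d-2$,
\begin{equation}\label{main}
\frac{Q^*_{k,d}}{1-Q^*_{k,d}}=\Bigl(\frac12+o(1)\Bigr)\frac{k}{d-k}.
\end{equation}
\end{theorem}

The formula for the odds gives the leading order of the probability of
agreement and also that of disagreement, even when one of them is very small.
The upper bound does not use the Born rule.

\obs The conclusion of Caponigro and Lynn \cite{CL} is qualitative. Its standard
mathematical form is the Kochen--Specker theorem \cite{KS}, which excludes exact
independence from the question. The inequalities of Simon, Brukner and Zeilinger
\cite{SBZ}, Larsson \cite{La} and Winter \cite{Wi} show that the probability of
a context-dependent value cannot be too small on certain finite configurations.
Svozil \cite{Sv} and Simmons \cite{Si} ask how much contextuality is necessary,
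and Simmons bounds from above the fraction of projectors that need it. These
works do not determine the optimal probability of an unchanged answer for
complete measurements, and we know of no published work that does.

\section{It before bit}

Suppose that the observer has chosen some subspaces, but not yet the bases
inside them. We show that reality cannot already favour one of two equally large
subspaces by much. We also prove an estimate for small subspaces.

For a rule $v$ and $I\subset\{1,\dots,d\}$ write
\[
F_l=\mathbf 1\{v(B)=e_l\},\qquad G_I=\sum_{l\in I}F_l,\qquad
V_I=\operatorname{span}\{e_l:l\in I\}.
\]
Questions are unordered, so the pairs $(e_l,F_l)$ are exchangeable and
$\E F_l=1/d$.

\begin{lemma}\label{pauli}
Let $n=2^q\ge2$. Let $F(e,B)\ge0$ be Borel, with $\sum_{e\in B}F(e,B)\le1$ for
each orthonormal basis $B$ of $\C^n$. Choose uniformly a pair $(B,Z)$, where $Z$
is a traceless reflection diagonal in $B$. Put
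\[
X=\sum_{e\in B}F(e,B)\langle e|Z|e\rangle,\qquad w=\E\sum_{e\in B}F(e,B).
\]
Then $\E(\E[X\mid Z])^2\le5w/\sqrt n$.
\end{lemma}

\begin{proof}
Since $\E X^2\le\E|X|\le w$, we may assume $n\ge32$. Let $P_x$,
$x\in\mathbb F_2^{2q}$, be the Hermitian Pauli operators. Orthogonality of labels
refers to the symplectic form. Each Lagrangian subspace $L$ has $n$ elements,
and its operators have a joint eigenbasis $B_L$.

Choose a Haar unitary $U$, a uniform $L$ and a uniform $x\in L\setminus\{0\}$.
Then $(UB_L,UP_xU^*)$ has the law of $(B,Z)$. Fix $U$ and put
\[
h_x=\E[X\mid U,x],\quad h_0=0,\quad S=\sum_xh_x^2,\quad y=\frac S{n^2-1}.
\]
Also put $w_U=\E[\sum_eF\mid U]\le1$. By Jensen's inequality it suffices to
prove $y\le5w_U/\sqrt n$.

The operator $A_L=\sum_{x\in L}h_xP_x$ is diagonal in $B_L$, and
\[
y=\E[h_xX\mid U]=\frac1{n-1}\,\E_L\sum_{e\in B_L}F(Ue,UB_L)\langle e|A_L|e\rangle .
\]
H\"older's inequality and $F^{4/3}\le F$ give
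\begin{equation}\label{holder}
y^4\le w_U^3\,(n-1)^{-4}\,\E_L\tr A_L^4 .
\end{equation}

For $x\perp z$ define the real number $u_z(x)$ by
$h_xh_{x+z}P_xP_{x+z}=u_z(x)P_z$. Then $u_z(x+z)=u_z(x)$, and
\[
\tr A_L^4=n\sum_{z\in L}c_{z,L}^2,\qquad c_{z,L}=\sum_{x\in L}u_z(x).
\]
Let $A=\sum_xh_xP_x$. Anticommuting terms cancel in $A^2$, so
$A^2=\sum_zc_zP_z$ with $c_z=\sum_{x\perp z}u_z(x)$. Hence
\[
\sum_zc_z^2=\frac{\tr A^4}n\le\frac{(\tr A^2)^2}n=nS^2 .
\]

A nonzero label lies in $L$ with probability $1/(n+1)$. Two distinct nonzero
orthogonal labels lie in $L$ with probability $1/((n+1)(n/2+1))$. As
$|h_x|\le1$, we get $\E c_{0,L}^2\le S/n+2S^2/n^2$.

Now let $z\ne0$ and condition on $z\in L$. Then $L/\langle z\rangle$ is a
uniform Lagrangian subspace of $z^\perp/\langle z\rangle$. The two probabilities
just given become $p_1\le2/n$ and $p_2\le8/n^2$. Regard $u=u_z$ as a function on
this quotient; it vanishes at zero. The character matrix of the quotient has
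norm $n/2$, so
\[
\sum_{a\perp b}u(a)u(b)\le\frac12\Bigl(\sum_au(a)\Bigr)^2+\frac n4\sum_au(a)^2 .
\]
Each class contains two labels. Therefore
\begin{align*}
\E[c_{z,L}^2\mid z\in L]
&=4(p_1-p_2)\sum_au(a)^2+4p_2\sum_{a\perp b}u(a)u(b)\\
&\le\frac8n\sum_xh_x^2h_{x+z}^2+\frac{4c_z^2}{n^2}.
\end{align*}
Multiplying by $\PP(z\in L)\le1/n$ and summing over $z\ne0$ gives at most
$12S^2/n^2$. Thus $\E\tr A_L^4\le14S^2/n+S$. For $n\ge32$, \eqref{holder} becomes
\[
y^4\le w_U^3\bigl(16y^2/n+2y/n^2\bigr).
\]
If $y\ge1/n$, then $y\le\sqrt{18}\,w_U^{3/2}n^{-1/2}$. If $y<1/n$, then
$y\le18^{1/3}w_Un^{-2/3}$. Both bounds suffice.
\end{proof}

\begin{lemma}\label{blocks}
Let $I,J$ be disjoint sets of $r$ indices each. Let $\mathcal G_{IJ}$ be
generated by $V_I$, $V_J$ and the rays $e_l$ with $l\notin I\cup J$. For every
rule,
\[
\E\bigl(\E[G_I-G_J\mid\mathcal G_{IJ}]\bigr)^2\le20\sqrt r/d .
\]
\end{lemma}

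\begin{proof}
If $r$ is a power of two, condition on the rays outside $I\cup J$ and apply
Lemma~\ref{pauli} in $V_{I\cup J}$. The weight $w$ has mean $2r/d$, so we obtain
the bound $5\sqrt{2r}/d$.

In general, choose $I'\subset I$ and $J'\subset J$ whose common size $r'>r/2$ is
a power of two. Exchangeability gives
\[
\E[G_I-G_J\mid\mathcal G_{IJ}]=(r/r')\,\E[G_{I'}-G_{J'}\mid\mathcal G_{IJ}].
\]
Since $\mathcal G_{IJ}\subset\mathcal G_{I'J'}$, the second moment is at most
$(r/r')^2\,5\sqrt{2r'}/d\le20\sqrt r/d$.
\end{proof}

The next proof uses Beckner's inequality \cite{Be}. If $f=\sum_\ell Y_\ell$ is
the expansion of a function on a sphere in spherical harmonics, and
$1<p\le q<\infty$, then $\|\sum_\ell t^\ell Y_\ell\|_q\le\|f\|_p$ for
$0\le t\le\sqrt{(p-1)/(q-1)}$. The norms refer to the uniform probability measure.

\begin{lemma}\label{small}
There are numbers $\varepsilon_n\to0$ with the following property. Let $g$ be a
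$[0,1]$-valued Borel function on the rays of $\C^n$, with mean $\mu\le1/n$. Let
$V$ be a uniform subspace of any fixed dimension at least $2$, and let $Tg(V)$
be the mean of $g$ over the rays in $V$. Then
$\E\,Tg(V)^2\le\varepsilon_n\mu$.
\end{lemma}

\begin{proof}
By Jensen's inequality we may take $\dim V=2$, and we may assume $n\ge3$. Write
$g=\sum_ag_a$, where $g_a$ is a spherical harmonic of bidegree $(a,a)$. These
spaces of harmonics are inequivalent irreducible representations of $U(n)$.
Hence $\|Tg\|_2^2=\sum_a\rho_a\|g_a\|_2^2$ for some constants $\rho_a$.

To find $\rho_a$, take $f(\xi)=(\xi_1\bar\xi_2)^a$, in coordinates. Gaussian
integration over $V$ gives $Tf(V)=\Pi_{12}^a/(a+1)$, where $\Pi$ projects onto
$V$. For a uniform projector of rank $r$ we have $|\Pi_{12}|^2=x(1-x)\tau$. Here
$x=\Pi_{11}$ has the law $\mathrm{Beta}(r,n-r)$, and $\tau$ is independent of
$x$, with a law not depending on $r$. In rising factorials,
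$\E[x^a(1-x)^a]=(r)_a(n-r)_a/(n)_{2a}$. Comparing $r=2$ with $r=1$ gives
\[
\rho_a=\frac1{(a+1)^2}\cdot\frac{(2)_a(n-2)_a}{(1)_a(n-1)_a}\le\frac1{a+1}.
\]
Beckner's inequality with $p=4/3$ and $q=2$ gives
$\sum_a9^{-a}\|g_a\|_2^2\le\mu^{3/2}$. Also $\|g\|_2^2\le\mu$. For each integer
$A\ge0$ it follows that
\[
\|Tg\|_2^2\le\mu\Bigl(\frac{9^A}{\sqrt n}+\frac1{A+2}\Bigr).
\]
Take $A=\lfloor(\ln n)/9\rfloor$.
\end{proof}

\obs Bankston \cite{Ba} proved that contextual assignments to Pauli measurements
become maximally inconsistent as the number of qubits grows. Lemma~\ref{pauli}
is a weighted quantitative form of that result, and we need its factor $w$.
Fourth moments of stabilizer states were studied by Kueng, Zhu and Gross
\cite{KZG}. The method of Lemma~\ref{small}, which combines averages over
subspaces with hypercontractivity, follows Klartag and Regev \cite{KR}.

\section{It without bit}

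Reality cannot select answers without regard to the question, but it can rank
them without regard to it. The question then determines only which rays compete.

Partition the rays into finitely many Borel cells, so small that no cell
contains two orthogonal rays. Let $c(e)$ be the cell of $e$. For a quantum state
$\rho$ put $p(e)=\langle e|\rho|e\rangle$. Let $\lambda$ consist of $\rho$ and of
independent exponential variables $X_c$ of mean one, one for each cell. Let
$v_\lambda(B)$ be the ray $e\in B$ minimizing $X_{c(e)}/p(e)$, with ties broken
by a fixed order of the cells.

\begin{proposition}\label{model}
This model reproduces the Born rule. For any two questions $B,B'$, let
$p=\sum_{e\in B\cap B'}p(e)$. Then
\[
\PP\bigl(v_\lambda(B)=v_\lambda(B')\bigr)\ge\frac p{2-p}.
\]
\end{proposition}

\begin{proof}
For $e\in B$ the variables $X_{c(e)}/p(e)$ are independent exponentials with
rates $p(e)$. The rates sum to one, so $e$ wins with probability $p(e)$.

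Let $p_c$ be the Born probability of the ray of $B$ in cell $c$, or zero if there
is none. Define $p'_c$ in the same way for $B'$. A shared ray $e$ wins in both
questions with probability $p(e)/\sum_c\max(p_c,p'_c)$. The denominator equals
$2-\sum_c\min(p_c,p'_c)\le2-p$. Now sum over $e$.
\end{proof}

For our random pair of questions, $\E p=k/d$ in every state. Since $p/(2-p)$ is
convex, the model gives agreement with probability at least $k/(2d-k)$. The
corresponding odds are $k/(2(d-k))$. \textbf{This proves the lower bound in the
Theorem.}

\obs The coupling used here is known. It is Coupling~II of Angel and Spinka
\cite{AS}, a weighted form of Broder's MinHash \cite{Br}. Another coupling with
the same guarantee is due to Kleinberg and Tardos \cite{KT} and Holenstein
\cite{Ho}. Bavarian et al.\ \cite{BGH} proved this guarantee optimal for
\emph{arbitrary} probability distributions. They draw two sets from a common
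universe, including each element with probability $\beta$.

For $\beta>1/2$ this cannot be done with orthonormal bases. Any two rays of the
universe would occur together, so all its rays would be orthogonal, yet it would
contain $d/\beta>d$ of them. Orthogonality might therefore have allowed a better
model. The next section shows that asymptotically it does not.

\section{It from bit}

We first prove a bound for choosing one of many independent objects. It applies
whenever the chosen position cannot be predicted from the other objects.

Let $T_1,\dots,T_m$ be independent, with laws $\mu_1,\dots,\mu_m$. Let
$G_i(T)\ge0$ satisfy $\sum_iG_i\le1$. Fix $0<\beta<1$. Let $R$ contain each index
with probability $\beta$, independently of the others and of $T$. Put
\[
s=\sum_i\E\bigl(\E[G_i\mid T_{R\cup\{i\}}]\bigr)^2,\qquad
\theta=\sum_i\E\bigl(\E[G_i\mid T_{R\setminus\{i\}}]\bigr)^2 .
\]
Here and below, $R$ is fixed in the inner expectation and averaged in the outer one.

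\begin{lemma}\label{product}
For each $\varepsilon>0$ there is $K$, depending only on $\beta$ and
$\varepsilon$, such that
\[
s\le\frac1{2-\beta}+\varepsilon+K\sqrt\theta .
\]
\end{lemma}

\begin{proof}
Use the Hoeffding decomposition $G_i=\sum_JG_{i,J}$. The term $G_{i,J}$ depends
only on $T_J$ and has mean zero in each of these variables. Put
$w_\ell=\sum_i\sum_{|J\setminus\{i\}|=\ell}\|G_{i,J}\|_2^2$. Then
\[
\sum_\ell w_\ell\le1,\qquad s=\sum_\ell\beta^\ell w_\ell,\qquad
\theta=\sum_i\sum_{J\not\ni i}\beta^{|J|}\|G_{i,J}\|_2^2\le1 .
\]
Choose an integer $D\ge0$ and $\eta>0$ with $2\beta^{D+1}+2\eta\le\varepsilon$.

\smallskip
\emph{Step 1: a larger sample.} Let $N=\lceil1/\beta\rceil$. Take independent
numbers $n_i\in\{\lfloor1/\beta\rfloor,N\}$ with mean $1/\beta$. In block $i$
draw independent samples $T_{i,1},\dots,T_{i,n_i}$ from $\mu_i$, and \emph{mark}
one of them, $T_{i,a_i}$, uniformly. The marked samples have the law of $T$, and
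we identify them with $T$.

For $0\le t\le1/N$ the measure
\[
\nu_j^t=\mu_j+t\sum_{b\le n_j}(\delta_{T_{j,b}}-\mu_j)
\]
is a probability measure. Let $G_i^t(x)\ge0$ be obtained from $G_i$ by setting
coordinate $i$ equal to $x$ and integrating each other coordinate $j$ against
$\nu_j^t$. Then $G_i^t=\sum_\ell t^\ell Y_{i,\ell}$, where
\begin{equation}\label{expand}
Y_{i,\ell}(x)=\sum_{|J\setminus\{i\}|=\ell}\ \sum_{(b_j)}
G_{i,J}\bigl(x,(T_{j,b_j})_{j\in J\setminus\{i\}}\bigr).
\end{equation}
The inner sum runs over all choices $b_j\le n_j$ for $j\in J\setminus\{i\}$. It
has $\beta^{-\ell}$ terms on average. Given the $n_j$, and for an independent
$x\sim\mu_i$, all the terms in \eqref{expand}, over all $\ell$, are orthogonal.

\smallskip
\emph{Step 2: scores.} Choose distinct $t_0,\dots,t_D\in[0,1/N]$. Let $c_u$ be
the Lagrange weights such that $\sum_uc_uP(t_u)=P(\beta)$ for all polynomials
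$P$ of degree at most $D$. Put $C=\sum_u|c_u|$ and
$\kappa_\ell=\sum_uc_ut_u^\ell$. Then
\[
\kappa_\ell=\beta^\ell\quad(\ell\le D),\qquad
0\le\kappa_\ell\le\beta^\ell\quad(\text{all }\ell).
\]
To see the inequalities, write Newton's interpolation formula for $t^\ell$ at
$t=\beta$. Every term is nonnegative, including the remainder, because
$0\le t_u\le\beta$ and divided differences of $t^\ell$ at nonnegative nodes are
nonnegative.

Define
\[
\phi_i=\sum_uc_uG_i^{t_u}=\sum_\ell\kappa_\ell Y_{i,\ell},\qquad
\phi_{i,a}=\phi_i(T_{i,a}).
\]
The scores $\phi_{i,a}$ do not depend on the marks, and the function $\phi_i$
does not depend on block $i$. We need four estimates. Terms of \eqref{expand}
that contain an unmarked sample have mean zero given $T$. Hence
\begin{equation}\label{e1}
\E\sum_iG_i(T)\phi_{i,a_i}=\sum_\ell\kappa_\ell w_\ell\ge s-\beta^{D+1}.
\end{equation}
By orthogonality,
\begin{equation}\label{e2}
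\E\sum_{i,a}\phi_{i,a}^2=\beta^{-1}\sum_\ell\kappa_\ell^2\beta^{-\ell}w_\ell\le s/\beta .
\end{equation}

Put $\gamma_i=\int|\phi_i|\,d\mu_i$. Positivity of $G_i^t$ gives
$\gamma_i\le\sum_u|c_u|\int G_i^{t_u}d\mu_i$. The second moment of
$\int G_i^td\mu_i$ is $\sum_{J\not\ni i}(t^2/\beta)^{|J|}\|G_{i,J}\|_2^2$. Since
$t_u\le\beta$,
\begin{equation}\label{e3}
\sum_i\E\gamma_i^2\le C^2\theta .
\end{equation}

For fixed $i$ and $j\ne i$, formula \eqref{expand} gives
\[
\phi_{j,b}=\phi^0_{j,b}+\sum_{a\le n_i}g_{j,b}(T_{i,a}),
\]
where $\phi^0_{j,b}$ and the function $g_{j,b}$ depend only on samples outside
block $i$. The second part collects the terms with $i\in J$. Let
$H_i(x)=\max_{j\ne i,\,b}|g_{j,b}(x)|$. Bound $H_i^2$ by the sum of the squares
and use orthogonality. A term of level $\ell$ is counted for $\ell$ values of
$i$, so
\begin{equation}\label{e4}
\sum_i\E\int H_i^2\,d\mu_i\le\sum_\ell\ell\,\kappa_\ell^2\beta^{-\ell}w_\ell
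\le\sup_\ell\ell\beta^\ell\le\frac1{1-\beta}.
\end{equation}

\smallskip
\emph{Step 3: independent marks.} Let $M$ be the maximum of $\eta$ and the
scores of the marked samples. With one mark in each block, \eqref{e1} gives
$\E M\ge s-\beta^{D+1}$.

Suppose instead that every sample is marked independently with probability
$\beta$. Given the scores, the $h$-th largest is the largest marked one with
probability $\beta(1-\beta)^{h-1}$. The squares of these probabilities sum to at
most $\beta/(2-\beta)$. By Cauchy--Schwarz and \eqref{e2}, this marking gives
\[
\E M\le\eta+\sqrt{s/(2-\beta)} .
\]

\smallskip
\emph{Step 4: comparison.} Change from the first marking to the second, one
block at a time. When changing block $i$, condition on all samples and marks
outside it. Let $y$ be the maximum of $\eta$ and the marked scores outside block
$i$. Put $z_a=(\phi_{i,a}-y)^+$.

Average first over the marks in block $i$. The first marking gives $M$ the mean
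$y+n_i^{-1}\sum_az_a$. A maximum of nonnegative numbers is at least their sum
minus the sum of their pairwise minima. So the change decreases the mean of $M$
by at most
\begin{equation}\label{loss}
\Bigl(\frac1{n_i}-\beta\Bigr)\sum_az_a+\sum_{a<a'}\min(z_a,z_{a'}).
\end{equation}
Define $y_a$ like $y$, but with $\phi^0_{j,b}+g_{j,b}(T_{i,a})$ in place of
$\phi_{j,b}$. Put $z'_a=(\phi_{i,a}-y_a)^+$. Under our conditioning, $z'_a$ is a
fixed function of $T_{i,a}$. Since $\E n_i=1/\beta$, the sum
$(1/n_i-\beta)\sum_az'_a$ has mean zero. Because $y,y_a\ge\eta$,
\begin{align*}
|z_a-z'_a|&\le\mathbf 1\{\phi_{i,a}>\eta\}\sum_{a'\ne a}H_i(T_{i,a'}),\\
\min(z_a,z_{a'})&\le\mathbf 1\{\phi_{i,a}>\eta\}\,|\phi_{i,a'}| .
\end{align*}
The samples in block $i$ are independent, and each has $\phi_{i,a}>\eta$ with
conditional probability at most $\gamma_i/\eta$. Thus the conditional mean of
\eqref{loss} is at most
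\[
\frac{N^2}\eta\,\gamma_i\Bigl(\int H_i\,d\mu_i+\gamma_i\Bigr).
\]
Sum over $i$, and use Cauchy--Schwarz, \eqref{e3}, \eqref{e4} and $\theta\le1$.
The total decrease of $\E M$ is at most $K'\sqrt\theta$, where
$K'=(N^2/\eta)(C/\sqrt{1-\beta}+C^2)$. Therefore
\[
s-\beta^{D+1}\le\eta+\sqrt{\frac s{2-\beta}}+K'\sqrt\theta
\le\eta+\frac s2+\frac1{2(2-\beta)}+K'\sqrt\theta .
\]
The lemma follows with $K=2K'$.
\end{proof}

\obs Step 3 is the ranking argument of \cite{BGH}. Step 4 is a Lindeberg
replacement, as in the invariance principle of Mossel, O'Donnell and
Oleszkiewicz \cite{MOO}. The extrapolated scores of Step 2 replace the common
universe that orthonormal bases do not provide.

\medskip
We return to quantum questions. Given $2\le r\le d$, put $m=\lfloor d/r\rfloor$.
Divide the indices into blocks $I_1,\dots,I_m$ of size $r$ and a remainder $I_0$.
Let $\mathcal D$ be generated by $V_{I_1},\dots,V_{I_m}$ and the rays $e_l$ with
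$l\in I_0$. Given $\mathcal D$, the frames $T_i=(e_l)_{l\in I_i}$ are independent.
With $R$ as above, put
\[
\bar s=\sum_{i=1}^m\E\bigl(\E[G_{I_i}\mid\mathcal D,T_{R\cup\{i\}}]\bigr)^2 .
\]

\begin{proposition}\label{transfer}
Fix $\beta$. As $r,m\to\infty$, we have $\bar s\le1/(2-\beta)+o(1)$, uniformly
over all rules.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{product} conditionally on $\mathcal D$. By concavity of the
square root it suffices to show $\E\theta\to0$.

Fix $i$ and $R$. Let $u$ be the number of blocks $i'\notin R\setminus\{i\}$, and
for these blocks put
$g_{i'}=\E[G_{I_{i'}}\mid\mathcal D,T_{R\setminus\{i\}}]$. The $g_{i'}$ are
nonnegative and sum to at most one. For $i'\ne i$ the conditioning is contained
in $\mathcal G_{I_iI_{i'}}$, so Lemma~\ref{blocks} gives
$\E(g_i-g_{i'})^2\le20\sqrt r/d$. Averaging over $i'$ yields
\[
\E g_i^2\le2/u^2+40\sqrt r/d .
\]
Now $u-1$ is binomial with parameters $m-1$ and $1-\beta$. Hence
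\[
\E u^{-2}\le2\,\E\frac1{u(u+1)}\le\frac2{(1-\beta)^2m(m+1)} .
\]
Summing over $i$ gives $\E\theta\le4/((1-\beta)^2m)+40/\sqrt r$.
\end{proof}

We record two elementary facts. First, $B\cap B'=\{e_1,\dots,e_k\}$ almost
surely, so
\[
Q_k=\frac kd\,s_k,\qquad\text{where }
s_k=d\,\E\bigl(\E[F_1\mid e_1,\dots,e_k]\bigr)^2 .
\]
By Jensen's inequality $s_k$ is nondecreasing in $k$. Thus $\Delta_j=1-Q_{d-j}$,
the probability that resampling $j$ rays changes the answer, is nondecreasing in
$j$. Second,
\begin{equation}\label{hurwitz}
\Delta_n\le n^3\Delta_2\qquad(2\le n<d).
\end{equation}

To prove \eqref{hurwitz}, let $\varphi(W)$ be the probability that the answer
changes when $W\in U(n)$ acts on $n$ columns of the Haar unitary. Invariance gives
$\varphi(WW')\le\varphi(W)+\varphi(W')$. Use the Hurwitz factorization of a Haar
element of $U(n)$ as
\[
W_{n-1}\cdots W_1(1\oplus W'').
\]
The factors are independent, and $W''$ is Haar in $U(n-1)$. The factor $W_i$ acts
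on coordinates $i,i+1$, with density $(n-i)(1-|w_{11}|^2)^{n-i-1}\le n$ relative
to Haar measure on $U(2)$. Indeed, these densities make the first column of
$W_{n-1}\cdots W_1$ uniform on the sphere. It follows that
$\Delta_n\le\Delta_{n-1}+n^2\Delta_2$ for $n\ge3$, which gives \eqref{hurwitz}.

\begin{proof}[Proof of the upper bound in the Theorem]
Take any sequence of dimensions $d\to\infty$, with values $k$ and rules $v$.
Passing to a subsequence, we may assume that $k/d\to x$, and that $j=d-k$ is
constant or tends to infinity. It suffices to prove in each case that
$Q_k/(1-Q_k)\le(\frac12+o(1))k/(d-k)$.

\smallskip
\emph{Case 1: $x<1$.} Fix $\beta\in(x,1)$ and take $r=\lfloor\sqrt d\rfloor$.
If $r|R|\ge k$ and $l\in I_i$, then $T_{R\cup\{i\}}$ reveals at least $k$ rays,
including $e_l$. Since the $F_l$ are nonnegative, Jensen's inequality and
exchangeability give
\[
\bar s\ge\frac{mr}d\,\PP(r|R|\ge k)\,s_k=(1-o(1))s_k .
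\]
Apply Proposition~\ref{transfer} and then let $\beta\downarrow x$. We get
$s_k\le1/(2-x)+o(1)$, and hence $1-Q_k\ge2(1-x)/(2-x)-o(1)$. Therefore
\[
\frac{Q_k}{1-Q_k}\le(1+o(1))\frac{k/d}{2(1-x)}=\Bigl(\frac12+o(1)\Bigr)\frac k{d-k}.
\]

In the remaining cases $x=1$, and it is enough to prove
\begin{equation}\label{twice}
\Delta_j\ge(2-o(1))\,j/d .
\end{equation}

\emph{Case 2: $x=1$ and $j\to\infty$.} Fix $\beta\in(0,1)$ and take $r=j$, so
that $m\to\infty$. Obtain $\widetilde B$ by resampling separately each block $I_i$
with $i\notin R$. Every intermediate frame is Haar distributed, so
\[
\PP\bigl(v(\widetilde B)\ne v(B)\bigr)\le(1-\beta)m\Delta_j .
\]
Almost surely no ray of a resampled block survives. The answers can therefore
agree only in the remainder or in a block that was kept. Hence
\[
\PP\bigl(v(\widetilde B)=v(B)\bigr)\le\frac1m+\beta\bar s\le\frac\beta{2-\beta}+o(1).
\]
Together these give $m\Delta_j\ge2/(2-\beta)-o(1)$. Use $m\le d/j$ and let
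$\beta\uparrow1$ to obtain \eqref{twice}.

\smallskip
\emph{Case 3: $j\ge2$ is constant.} We may assume $\Delta_j\le2j/d$, since
otherwise \eqref{twice} holds. Let $I$ be the set of resampled indices, and let
$\mathcal E$ be generated by the other rays. Almost surely the answer changes
whenever $v(B)$ or $v(B')$ lies in $V_I$. By inclusion and exclusion,
\begin{equation}\label{ie}
\Delta_j\ge2j/d-\E\bigl(\E[G_I\mid\mathcal E]\bigr)^2 .
\end{equation}

Fix $n>j$ and a set $J\supset I$ of $n$ indices. Let $\mathcal O$ be generated by
the rays outside $J$. For $l\in J$ write
$\E[F_l\mid\mathcal O,e_l]=g(e_l)$. By exchangeability, the $\mathcal O$-measurable
function $g$ on the rays of $V_J$ does not depend on $l$. Its mean $\mu$ satisfies
$\mu\le1/n$ and $\E\mu=1/d$.

The quantity $\E(F_l-g(e_l))^2$ is the probability that $e_l$ is the answer and
ceases to be so when $J\setminus\{l\}$ is resampled. The $d-n+1$ rays that are
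kept are exchangeable. Thus \eqref{hurwitz} and monotonicity give
\[
\E(F_l-g(e_l))^2\le\frac{\Delta_{n-1}}{d-n+1}\le\frac{n^3\Delta_j}{d-n+1}=O(d^{-2}).
\]
Moreover, $\E[\sum_{l\in I}g(e_l)\mid\mathcal E]=j\,Tg(V_I)$. Given $\mathcal O$,
the subspace $V_I$ is uniform in $V_J$. Lemma~\ref{small} now gives
\[
\E\bigl(\E[G_I\mid\mathcal E]\bigr)^2\le2j^2\varepsilon_n/d+O(d^{-2}).
\]
By \eqref{ie}, $\liminf d\Delta_j\ge2j-2j^2\varepsilon_n$. Letting $n\to\infty$
proves \eqref{twice}.
\end{proof}

\section{It from bit: examples of optimal dependence on the question}

Premise:
\begin{enumerate}
\item The observer changes a random question only by mixing two of its rays, as
a beam splitter placed before two detectors would do.
\item The other $d-2$ rays are untouched.
\end{enumerate}

\textbf{The answer changes with probability at least $(4-o(1))/d$.}

\medskip
This is the case $k=d-2$. The original answer is one of the two mixed rays with
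probability only $2/d$. So with probability at least $(2-o(1))/d$, the original
answer is an untouched ray and is nevertheless displaced. The model of
Proposition~\ref{model} changes its answer with probability at most $4/(d+2)$, so
the constant is sharp.

\medskip
Premise:
\begin{enumerate}
\item $f$ is a continuous function on $[0,1]$.
\item In arbitrarily large dimensions there are a model and a quantum state in
which every two questions have the same answer with probability at least $f(p)$.
Here $p$ is the Born probability of their shared rays.
\end{enumerate}

\textbf{Then $f(p)\le p/(2-p)$, and the function $p/(2-p)$ is attained.}

\medskip
For $0<x<1$ take $k=\lfloor xd\rfloor$. In a pure state, $p$ has the law
$\mathrm{Beta}(k,d-k)$. By convexity of the variance, in every state $p$ has mean
$k/d$ and variance at most $1/(4(d+1))$. Hence
\[
f(x)\le\lim Q^*_{k,d}=\frac x{2-x}.
\]
The endpoints follow by continuity, and Proposition~\ref{model} gives attainment.
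For instance, if the shared rays have Born probability $1/2$, the best guarantee
valid in all dimensions is $1/3$.

\medskip
Premise:
\begin{enumerate}
\item Two separated observers receive $B$ and $B'$, respectively.
\item Each names a ray of his or her own question, and they win if the rays coincide.
\end{enumerate}

\textbf{Entanglement asymptotically doubles their odds of winning.}

\medskip
For local rules $v,v'$, conditioning on the shared rays and Cauchy--Schwarz bound
the winning probability by $\sqrt{Q_k(v)Q_k(v')}$. Shared randomness does not
help, so the best classical value is exactly $Q^*_{k,d}$.

With a maximally entangled state, the first observer measures $B$ and the second
measures the complex conjugate of $B'$. They win with probability $k/d$. No
quantum strategy does better, because the first answer is a shared ray with
probability $k/d$.

\obs In the first two examples the two answers are counterfactual alternatives.
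In the third they are both observed, and the Theorem becomes an asymptotically
sharp Bell inequality. The use of a maximally entangled state to turn
contextuality into nonlocality is standard; see for example \cite{Ba}.

\section{Conclusion}

The thesis of \cite{CL}, that questions affect answers, has an exact quantitative
form for any measurable reality that fixes the answers. In large dimension the
best odds of an unchanged answer are half of those that an independent reality
would give. The same factor holds from one shared ray up to $d-2$ shared rays.

The upper bound is asymptotic, and it uses measurability on the set of all
questions. We have not determined $Q^*_{k,d}$ in a fixed dimension, nor produced
finite configurations that force the same bound. The Theorem also leaves open the
philosophical question, raised in \cite{CL}, of whether this dependence should be
called subjective.

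\end{document}
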